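\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
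\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}

\title{Completeness of finite slope Hilbert eigenforms at a generic inert prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gouv\^ea and Mazur conjectured that overconvergent modular forms of large radius are spanned by eigenforms of finite slope. We prove this spanning property for Hilbert modular forms on a definite quaternion algebra, at an inert prime of any degree and in every integer weight, when the level is minimal and the residual representation is sufficiently generic with a single Serre weight. The finite slope generalized eigenforms span a dense subspace, and a form is determined by its spectral expansion. The proof needs no knowledge of the slopes. It combines a quantitative form of the injectivity of $U_p$ with a partition of unity in the Hecke algebra, which we construct from mod $p$ multiplicity one theorems.
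\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The operator $U_p$ is compact on overconvergent modular forms, so every such form has a projection to each generalized eigenspace of finite slope. These projections make up its asymptotic spectral expansion. For a general compact operator the expansion can lose information, even if the operator is injective: a weighted shift has no eigenvectors at all. Gouv\^ea and Mazur~\cite{GM} asked whether $U_p$ behaves better. Their conjecture, as formulated in~\cite{Loe} and~\cite[Conjecture 3.8.6]{CalAWS}, says that the finite slope eigenforms span the $r$-overconvergent forms for $\frac1{p+1}<r<\frac p{p+1}$. Its strong form says that every spectral expansion converges to the form it came from.

Loeffler~\cite{Loe} proved the strong form for $p=2$, level $1$, weight $0$ and $\frac5{12}<r<\frac7{12}$, from an explicit factorization of the matrix of $U_2$. The recent preprint~\cite{Div} proves density of the finite slope subspaces in further spaces of elliptic modular forms, including the $5$-adic example of~\cite{GM}. In these results the group at $p$ is $\GL_2(\QQ_p)$. The question makes equal sense for $\GL_2$ of an extension of $\QQ_p$ of degree $f>1$. Forms are then power series in $f$ variables, the number of monomials of a given degree is unbounded, and no formula for the slopes is available. We know of no earlier case of the spanning property in this setting.

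We prove it for every $f$. Let $F$ be a totally real field of degree $f$ in which $p$ is inert. Let $D$ be a totally definite quaternion algebra over $F$ of discriminant $\mathfrak d$ prime to $p$, and take as tame level an Eichler order of squarefree level $\mathfrak n$ prime to $p\mathfrak d$. Let $\rbar$ be a mod $p$ Galois representation that occurs in this tame level. For $k\in\ZZ^f$ and $0\le x<1$, write $M_{k,x}$ for the $\rbar$-component of the Banach space of forms of weight $k$, pro-$p$ Iwahori level at $p$, and radius $p^x$ (see Section~\ref{sec:forms}). The range $0<x<1$ plays the role of $\frac1{p+1}<r<\frac p{p+1}$.

\begin{thm}\label{thm:main}
There is a constant $c=c(f)$ with the following property. Suppose that
\begin{enumerate}
\item[(a)] $\rbar$ is absolutely irreducible on $G_{F(\zeta_p)}$;
\item[(b)] for every prime $\qq\mid\mathfrak{nd}$, $\rbar$ is ramified at $\qq$ and $(N\qq)^2\not\equiv1\pmod p$;
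\item[(c)] $\rbar|_{G_{F_p}}$ is reducible and nonsplit with exactly one Serre weight, and its restriction to inertia is a twist of $\mat{\omega_f^{\sum p^j(r_j+1)}}{*}{0}{1}$ with $c\le r_j\le p-2-c$ for all $j$.
\end{enumerate}
Then the following hold for every $k\in\ZZ^f$ and every $0<x<1$.
\begin{enumerate}
\item An element of $M_{k,x}$ whose projections to the finite slope generalized eigenspaces of $U_p$ all vanish is zero.
\item The finite slope generalized eigenforms span a dense subspace of $M_{k,x}$.
\end{enumerate}
\end{thm}

Here $\omega_f$ is a fundamental character of level $f$. Among reducible representations with given semisimplification, having one Serre weight is the generic condition on the extension class. We deduce the theorem from Theorem~\ref{thm:general}, which allows any unramified prime of any totally real field and any tame level, under a multiplicity one hypothesis.

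We do not prove that spectral expansions converge, so the strong form of the conjecture remains open for $f>1$. We also do not treat $\rbar$ with several Serre weights. The constant $c(f)$ is effective but large.

\subsection{Method of proof}

Suppose that $\varphi\ne0$ has zero spectral expansion. Then $U_p^i\varphi$ decays faster than any exponential. The function
\[
\nu(h)=\log_p\max_{i\ge0}p^{hi}\|U_p^i\varphi\|
\]
is therefore finite, and Fredholm theory gives $\nu(h)=O(h^{f+1})$. We show that such a function cannot exist.

Buzzard and Calegari~\cite[Lemma 6.13]{BC} showed that $U_p$ is injective on forms of large radius, by summing over the subgroups of order $p$ of a supersingular elliptic curve; see also~\cite{Cal} and~\cite[Proposition 3.1.1]{Ye}. We need a quantitative version of their argument in several variables. Put $q=p^f$ and $\theta=(q+1)^{-f}$.

\begin{thm}[Proposition~\ref{prop:inj}]
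For $0<x<1$ and $\varphi\in M_{k,x}$ we have $\|\varphi\|_0\le C_k\|U_p\varphi\|_{1-x}^\theta\|\varphi\|_x^{1-\theta}$.
\end{thm}

This has two consequences. First, $\nu(h)/h\to\infty$. Second, the iterate of $\varphi$ at which $\nu(h)$ is attained has its dominant Taylor coefficient in a degree between $\theta h$ and $4h$. The iterates of $\varphi$ must thus drift through all scales of degrees.

The Hecke operators away from $p$ forbid this drift. Hu and Wang~\cite{HW}, building on Breuil, Herzig, Hu, Morra and Schraen~\cite{BHHMS}, proved a multiplicity one theorem for the action of the Iwahori subgroup on mod $p$ forms. We use it to find Hecke operators that approximate the Euler operators $z_j\partial/\partial z_j$. It follows that every form satisfies a system of differential equations of rank $2^f$ whose coefficients are Hecke operators. Such a system has at most $2^f$ exponents, and we turn this observation into the following statement.

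\begin{thm}[informal version of Proposition~\ref{prop:partition}]
Given $2^f+1$ well separated ranges of degrees, one can write $1=\sum_b t_b$ in a completion of the Hecke algebra so that $t_b$ nearly kills the Taylor coefficients in the $b$th range. The gain from $t_b$ in that range is far larger than the loss from its norm.
\end{thm}

The construction adapts the determinant expansion that Dwork~\cite{Dw} used to define exponents of $p$-adic differential modules; see also~\cite[Chapter 13]{Ked}. Applying high powers of the $t_b$ to $\varphi$ then contradicts the polynomial bound on $\nu$. This gives the first part of Theorem~\ref{thm:main}. The second part follows by a duality similar to the pairing in~\cite{Loe}.

\subsection{Organization}

Section~\ref{sec:oc} concerns the operator $U_p$. We define our spaces and state the general theorem in Section~\ref{sec:forms}, and prove the lower bound for $U_p$ in Section~\ref{sec:inj}.

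Section~\ref{sec:hecke} concerns the other Hecke operators. After describing the relevant projective modules in Section~\ref{sec:proj}, we find Hecke operators that act almost as scalars in Section~\ref{sec:scalars}. We derive the differential system in Section~\ref{sec:diff} and the partition of unity in Section~\ref{sec:partition}.

In Section~\ref{sec:complete} we prove the two parts of the theorem.

\section{Overconvergent forms and $U_p$}\label{sec:oc}

\subsection{Spaces of forms}\label{sec:forms}

From now on $F$ is any totally real field, $p\ge11$, and $\pp\mid p$ is an unramified prime of degree $f$, with ring of integers $\OO\subset F_\pp$ and residue field $\FF_q$. Let $\FF\supset\FF_q$ be a sufficiently large finite field, $W=W(\FF)$ and $L=W[1/p]$. Write $b\mapsto b^{(j)}$, $0\le j<f$, for the embeddings $\OO\to W$, ordered by powers of Frobenius. For $n\in\ZZ^f$ put $\deg n=\sum n_j$ and $\|n\|_1=\sum|n_j|$. Logarithms of real numbers are to the base $p$.

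Let $D$ be a totally definite quaternion algebra over $F$, split at $\pp$. Fix a compact open subgroup $K^\pp$ of the adelic points of $D^\times$ away from $\pp$ and $\infty$, and a continuous character $\psi:F^\times\backslash(\Aff_F^\infty)^\times\to W^\times$ unramified outside $\pp$. Put
\[
\mathcal Y=D^\times\backslash(D\otimes\Aff_F^\infty)^\times/K^\pp .
\]
The group $\GL_2(F_\pp)$ acts by right translation on the continuous functions $\mathcal Y\to W$ of central character $\psi$. So does the polynomial algebra $\TT$ over $W$ generated by the Hecke operators $T_\qq$ at the good primes. Let $\mm\subset\TT$ be a maximal ideal with residue field $\FF$, and let $\Pi\ne0$ be the direct summand of this space of functions on which $\mm$ is topologically nilpotent. Set
\[
P=\Hom_W(\Pi,W),\qquad\pi=(\Pi/p\Pi)[\mm].
\]
Then $P/\mm P=\pi^\vee$.

Let $K\subset\GL_2(\OO)$ be the subgroup of matrices whose determinant is a root of unity. Let $K_1\subset J\subset\SL_2(\OO)$ be the subgroups of matrices that are trivial, respectively upper triangular unipotent, modulo $p$. Let $H$ be the group of diagonal matrices with Teichm\"uller entries. The groups $K$, $J$ and $JH$ are the quotients of $\GL_2(\OO)$, its pro-$p$ Iwahori subgroup and its Iwahori subgroup by the pro-$p$ centre. Put $\Lambda=W\ps J$, and let $\mathfrak j$ be its maximal ideal.

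The group $D^\times/F^\times$ has no element of order $p$, because $[F(\zeta_p):F]>2$. Hence $P$ is finitely generated and projective over $W\ps K$, and free over $\Lambda$.

For $k\in\ZZ^f$ and $0\le x<1$, let $A_{k,x}$ be the space of series $\sum_{n\ge0}c_nz^n$ over $L$ in $z=(z_0,\dots,z_{f-1})$ with $|c_n|p^{x\deg n}\to0$. Its norm is $\max|c_n|p^{x\deg n}$. Matrices in $M_2(\OO)$ with $a\in\OO^\times$, $c\in p\OO$ and nonzero determinant act on the left by
\begin{equation}\label{eq:action}
\mat abcd G=\prod_j(a^{(j)}+c^{(j)}z_j)^{k_j}\cdot G\left(\Big(\frac{b^{(j)}+d^{(j)}z_j}{a^{(j)}+c^{(j)}z_j}\Big)_j\right).
\end{equation}
The group $J$ acts by isometries.

\begin{defn}
The space $M_{k,x}$ is the $\mm$-component of the space of functions $\varphi:\mathcal Y\to A_{k,x}$ of central character $\psi$ such that $\varphi(y\gamma)=\gamma^{-1}\varphi(y)$ for $\gamma\in J$. It carries the supremum norm $\|\cdot\|_x$. With $\tau=\diag(1,p)$ and $\bar n(c)=\mat10c1$, we define
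\[
U\varphi(y)=\sum_{c\in\OO/p}\tau\bar n(c)\,\varphi(y\tau\bar n(c)).
\]
\end{defn}

Up to a twist, these are the spaces of Buzzard~\cite{Buz}, and $U=U_\pp$ is the operator of the double coset $J\tau J$. Integration identifies $M_{k,x}$ with $\Hom_\Lambda(P,A_{k,x})$, and $\|\varphi\|_x$ is the maximum of $\|\varphi(v)\|_x$ as $v$ runs over any basis of $P$. The formula for $U$ gives
\begin{equation}\label{eq:improve}
\|U\varphi\|_x\le\|\varphi\|_0\qquad(0\le x<1),
\end{equation}
so $U$ is compact. By~\cite{Ser}, for each $h$ the space $M_{k,x}$ is the direct sum of a finite dimensional part of slope at most $h$ and a $U$-stable complement on which $U$ has spectral radius less than $p^{-h}$. In particular, if all finite slope projections of $\varphi$ vanish, then $\|U^i\varphi\|_x^{1/i}\to0$. We call a vector with this last property \emph{quasi-nilpotent}.

A Serre weight $\bigotimes_j(\Sym^{r_j})^{(j)}\otimes\det^a$ is \emph{$c$-generic} if $c\le r_j\le p-2-c$ for all $j$. Our hypotheses are the following.
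\begin{enumerate}
\item[(H1)] The $K$-socle of $\pi$ is a single $c$-generic Serre weight, with multiplicity one.
\item[(H2)] Each character of $H$ that occurs in $\pi^J$ occurs exactly once in $\pi[\mathfrak j^3]$.
\end{enumerate}

\begin{thm}\label{thm:general}
There is a constant $c=c(f)$ such that, if \textup{(H1)} and \textup{(H2)} hold, then both conclusions of Theorem~\ref{thm:main} hold for all $k\in\ZZ^f$ and $0<x<1$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}]
In the setting of Theorem~\ref{thm:main}, $\pi$ is the local factor at minimal level attached to $\rbar$ in~\cite{BD} and~\cite[\S6.5]{EGS}. Indeed, at $\qq\mid\mathfrak{nd}$ every classical constituent of $\Pi$ is the unramified twist of the Steinberg representation (or its Jacquet--Langlands transfer) determined by $\rbar$ and $\psi$. So the extra Hecke operators used there already act as scalars. As usual, the auxiliary prime added for patching does not change $\pi$.

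Condition (b) gives $H^2(G_{F_\qq},\operatorname{ad}\rbar)=0$, so the framed deformation rings at these primes are formally smooth. Together with (a) and (c), this gives the standing assumptions of~\cite[\S1]{HW}. Under them, the socle of $\pi$ is the multiplicity free sum of the Serre weights of $\rbar$ at $p$ (see~\cite{GK,EGS} and~\cite[\S1]{HW}), which gives (H1). Statement (H2) is~\cite[Theorem 1.3(ii)]{HW}.
\end{proof}

We fix the constants now. Put
\[
s=2^f,\qquad\theta=(q+1)^{-f},\qquad Q=(11/\theta)^s,\qquad\ell(i)=\binom{i+2f}{2f+1}.
\]
Since $11/\theta\le p^{f^2+f+1}$, there is an integer $g\ge1$ depending only on $f$ such that
\begin{equation}\label{eq:g}
p^g\ge640\,s(s+1)\,Q^{f+3}/\theta .
\end{equation}
Since $\ell$ is a polynomial, there is an integer $m$ depending only on $f$ such that
\begin{equation}\label{eq:m}
m\ge4(g+2),\qquad\ell(2m+f)<\ell(2m)+\ell(m).
\end{equation}
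We take $c=4m$. Note that (H1) forces $p\ge2c+2$.

\subsection{A lower bound for $U_p$}\label{sec:inj}

The result of this section needs no hypothesis on $\mm$.

\begin{prop}\label{prop:inj}
Let $0<x<1$ and $\varphi\in M_{k,x}$. Then
\[
\|\varphi\|_0\le p^{f+\|k\|_1}\,\|U\varphi\|_{1-x}^\theta\,\|\varphi\|_x^{1-\theta}.
\]
In particular, $U$ is injective on $M_{k,x}$.
\end{prop}

We begin with a convexity inequality. For $\beta\in\FF_q$, consider the Gauss norm of radius $p^{-x}$ in the variable $z_j$, centred at the $j$th embedding of a lift of $\beta$. For $\beta=\infty$, take the Gauss norm of radius $p^x$ centred at $0$. A tuple $\beta\in\PP^1(\FF_q)^f$ then defines a multiplicative norm $|\cdot|_\beta$ on $L(z)$. Write $|\cdot|_{\rm G}$ for the Gauss norm of radius $1$. Let $\mathcal A$ be the completion, for $\max_\beta|\cdot|_\beta$, of the ring of rational functions whose poles lie on the divisors $z_j=a^{(j)}$ with $a\in\PP^1(F_\pp)$.

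\begin{lem}\label{lem:convex}
For $Y\in\mathcal A$ we have $|Y|_{\rm G}\le\prod_\beta|Y|_\beta^\theta$.
\end{lem}

\begin{proof}
First take one variable, over an algebraically closed valued field. For $Y=z-a$, a direct check gives
\[
\log|Y|_{\rm G}\le\frac1{q+1}\sum_\beta\log|Y|_\beta,
\]
with equality if $a$ lies within $p^{-x}$ of one of the finite centres or if $|a|\ge p^x$. All permitted poles satisfy one of these two conditions. Factoring proves the inequality for rational $Y$. In general we apply it to one variable at a time, and then pass to the completion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
We have a map $A_{k,x}\to\mathcal A$ of norm at most $1$. Formula~\eqref{eq:action} defines an action of all of $\SL_2(\OO)$ on $\mathcal A$. It preserves $|\cdot|_{\rm G}$, and each element acts with norm at most $p^{\|k\|_1}$ on $\mathcal A$.

Fix $y\in\mathcal Y$. For $\kappa\in\SL_2(\OO)$, the element $\kappa\varphi(y\kappa)$ of $\mathcal A$ depends only on $\kappa J$, that is, on the first column $\xi\in\FF_q^2\setminus\{0\}$ of $\kappa$ modulo $p$. Call it $G(\xi)$. Put
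\[
Y_\kappa=\sum_{c\in\OO/p}\bar n(c)\varphi(y\kappa\bar n(c))=\kappa^{-1}\sum_{c\in\FF_q}G(\xi+c\xi'),
\]
where $\xi'$ is the second column of $\kappa$ modulo $p$. The definition of $U$ says that $U\varphi(y\kappa\tau^{-1})(z)=Y_\kappa(pz)$. Hence $|Y_\kappa|_{(0,\dots,0)}\le\|U\varphi\|_{1-x}$. At every $\beta$ we have $|Y_\kappa|_\beta\le p^{\|k\|_1}\|\varphi\|_x$. Lemma~\ref{lem:convex} now gives
\[
|\kappa Y_\kappa|_{\rm G}=|Y_\kappa|_{\rm G}\le p^{\|k\|_1}\|U\varphi\|_{1-x}^\theta\|\varphi\|_x^{1-\theta}.
\]

As $\kappa$ varies, the elements $\kappa Y_\kappa$ are the sums of $G$ over all affine lines in $\FF_q^2$ that miss the origin. Fix $\xi\ne0$. The $q$ such lines through $\xi$ cover $\xi$ exactly $q$ times and each point outside $\FF_q\xi$ once. The $q-1$ such lines parallel to $\xi$ cover each point outside $\FF_q\xi$ once. So $qG(\xi)$ is a signed sum of elements $\kappa Y_\kappa$. Taking $\xi=(1,0)$, for which $G(\xi)=\varphi(y)$, proves the proposition.
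\end{proof}

\section{Hecke operators as differential operators}\label{sec:hecke}

For the rest of the paper we assume (H1) and (H2), with $c=4m$.

\subsection{Projective modules}\label{sec:proj}

Let $\alpha_j$ be the character $\diag(a,d)\mapsto(a/d)^{(j)}$ of $H$, and put $\alpha^u=\prod\alpha_j^{u_j}$. We often use the following elementary fact:
\begin{equation}\label{eq:digits}
\text{if $|u_j|\le p-2$ for all $j$ and $\textstyle\sum u_jp^j\equiv0\pmod{q\pm1}$, then $u=0$.}
\end{equation}
Indeed, the sum has absolute value less than $q-1$, so it vanishes, and the $u_j$ then vanish one after another.

The Iwasawa algebras of the upper unipotent, lower unipotent and diagonal subgroups of $J$ are power series rings. Choose generators $X_j$, $Y_j$ and $Z_j$ of their augmentation ideals on which $H$ acts by $\alpha_j$, $\alpha_j^{-1}$ and $1$. Every element of $\Lambda$ is uniquely a series in the monomials $Y^bZ^eX^a$. Give $p^iY^bZ^eX^a$ the valuation
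\[
i+\deg e+\tfrac12(\deg a+\deg b),
\]
and let $\Fil^t$ be the set of series all of whose terms have valuation at least $t$. This is Lazard's filtration for the standard $p$-valuation on $J$. It is a ring filtration whose graded ring is a domain; see~\cite[III.2.3]{Laz} and~\cite[\S5.2]{BHHMS}.

Let $B=\Lambda^H$ be the subring of invariants, and put $B_t=B/(B\cap\Fil^t)$. By~\eqref{eq:digits}, an invariant monomial has either $a=b$ or $\deg a+\deg b\ge p-1$. So $B$ is local with maximal ideal $B\cap\Fil^1$, and $B_t$ has length $\ell(t)$ over $W$ for integers $t\le2m$.

Since $\mm$ acts locally nilpotently on $\Pi/p\Pi$, hypothesis (H1) shows that the socle of $\Pi/p\Pi$ is isotypic. Therefore
\[
P\cong R_\sigma^{\oplus d}
\]
for some $d$, where $R_\sigma$ is the projective cover over $W\ps K$ of a $c$-generic weight $\sigma$. Let $r_j$ be the parameters of $\sigma$, and put $s_j=p-1-r_j$, so that $c+1\le s_j\le p-1-c$. Let $\mathfrak k$ be the maximal ideal of $W\ps{K_1}$, and put $E=\End_K(R_\sigma)$.

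\begin{lem}\label{lem:proj}
\begin{enumerate}
\item We have $R_\sigma=\bigoplus_{\chi\in\Xi}\Lambda w_\chi$, where $\Xi$ is a set of $s$ characters of $H$ and $w_\chi$ is an eigenvector of character $\chi$. If $\chi\ne\chi'$ lie in $\Xi$ and $\|u\|_1<c$, then $\chi'\ne\chi\alpha^u$.
\item The image of $E$ in $\End(R_\sigma/\mathfrak k^{2m}R_\sigma)$ has length at most $\ell(2m+f)$.
\item We have $B\cap\mathfrak k^{2m}\Lambda\subset\Fil^{2m}$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $P_\sigma=R_\sigma/\mathfrak kR_\sigma$ is the projective cover of $\sigma$ for $\GL_2(\FF_q)$. Its Brauer character is $\mathrm{St}\cdot\Psi$. Here $\mathrm{St}$ is the Steinberg character, and on an element whose eigenvalues have Teichm\"uller lifts $a_1,a_2$,
\[
\Psi=\eta(a_1a_2)\prod_j\big(a_1^{p^js_j}+a_2^{p^js_j}\big)
\]
for some character $\eta$. This follows from the tensor product description of $P_\sigma$ in~\cite[\S3]{BP}.

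(1) On $H$, the Steinberg character is the character of the projective cover of the trivial representation of the Borel subgroup. So the projective $W\ps{JH}$-module $R_\sigma$ is the sum of the projective covers of the $s$ monomials of $\Psi$. The ratio of two different monomials is $\prod\alpha_j^{\varepsilon_js_j}$, with $\varepsilon_j\in\{0,\pm1\}$ not all zero. Now apply~\eqref{eq:digits}.

(2) The length is at most the multiplicity of $\sigma$ in $R_\sigma/\mathfrak k^{2m}R_\sigma$. The group $K_1$ is uniform. So this module has a filtration whose pieces are quotients of $P_\sigma\otimes\Sym^t\mathfrak g$, one for each pair $(i,t)$ with $i+t<2m$. Here $\mathfrak g=\bigoplus_j(\operatorname{ad}^0)^{(j)}$, and $i$ records the power of $p$.

The multiplicity of $\sigma$ in $P_\sigma\otimes V$ is the inner product of the Brauer characters of $P_\sigma$ and $P_\sigma\otimes V$. The square of $\mathrm{St}$ is $q^2$ on the centre and $1$ on regular semisimple elements. Hence the inner product is the mean of the averages of $|\Psi|^2\operatorname{ch}V$ over the split and the nonsplit torus. With $\zeta=a_1/a_2$ we have
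\[
|\Psi|^2=\prod_j\big(2+\zeta^{p^js_j}+\zeta^{-p^js_j}\big),
\]
and $\zeta$ runs over $\mu_{q-1}$ or $\mu_{q+1}$. For $V=\Sym^t\mathfrak g$, the character of $V$ is a sum of terms $\zeta^{\sum u_jp^j}$ with $|u_j|\le t<c$. By~\eqref{eq:digits}, both averages equal $2^f$ times the number of terms with $u=0$. The total multiplicity is therefore at most
\[
2^f\cdot\#\{(i,a,b)\in\ZZ_{\ge0}\times\ZZ_{\ge0}^f\times\ZZ_{\ge0}^f:\ i+\deg a+2\deg b<2m\}.
\]
Replacing $b$ by $2b+\varepsilon$, with $\varepsilon\in\{0,1\}^f$, bounds this by $\ell(2m+f)$.

(3) The augmentation ideal of the upper unipotent subgroup of $K_1$ lies in $(p)+(X_0,\dots,X_{f-1})^p$. By the Iwahori factorization of $K_1$, an element of $\mathfrak k^{2m}\Lambda$ is thus a series in monomials $p^iY^bZ^eX^a$ with either $i+\deg b+\deg e\ge2m$ or $\deg a\ge p$. An invariant monomial of this kind has valuation at least $2m$. This is clear if $a=b$, and otherwise $\deg a+\deg b\ge p-1\ge4m$.
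\end{proof}

Write $v_{\chi,i}$ for the copy of $w_\chi$ in the $i$th summand of $P$. These vectors form a basis of $P$ over $\Lambda$.

For $\epsilon\in E$, the coefficient of $w_{\chi'}$ in $\epsilon(w_\chi)$ is an eigenvector for $H$ of character $\chi/\chi'$. By part (1) of the lemma, it lies in $\Fil^{2m}$ when $\chi'\ne\chi$. Taking the coefficient of $w_\chi$ therefore defines an anti-homomorphism of $W$-algebras
\[
\rho_\chi:E\to B_{2m}.
\]
For the same reason, the $\chi$-eigenspace of $P/\Fil^{2m}P$ is $\bigoplus_iB_{2m}v_{\chi,i}$.

\subsection{Hecke operators that are almost scalar}\label{sec:scalars}

\begin{lem}\label{lem:cyclic}
For each $\chi\in\Xi$, the $\TT$-module $\bigoplus_iB_{2m}v_{\chi,i}$ is generated by one of the vectors $v_{\chi,i}$, which we call $v_\chi$. Moreover, $\rho_\chi$ is surjective.
\end{lem}

\begin{proof}
Breuil, Herzig, Hu, Morra and Schraen show that (H2) implies the following; see~\cite[Corollary 5.3.5]{BHHMS} and its proof, summarized in \S1.3.1 there. The graded ring of $\Lambda/p$ acts on the $\mathfrak j$-adic graded module of $\pi^\vee$ through the commutative quotient
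\[
\FF[x_j,y_j:0\le j<f]/(x_jy_j:0\le j<f),
\]
where $x_j$ and $y_j$ have degree one and characters $\alpha_j$ and $\alpha_j^{-1}$.

This graded module is generated in degree $0$, where only characters in $\Xi$ occur, each at most once. A character in degree $t$ is therefore of the form $\chi'\alpha^u$ with $\chi'\in\Xi$ and $\|u\|_1=t$. By Lemma~\ref{lem:proj}(1) and~\eqref{eq:digits}, $\chi$ does not occur in any degree $0<t<4m$. Since $\mathfrak j^{4m}\subset\Fil^{2m}$, the module in the statement has dimension at most one modulo $\mm$. Nakayama's lemma gives the first claim.

Each $t\in\TT$ acts on $P$ by a $d\times d$ matrix over $E$. So the coordinates of $tv_\chi$ lie in the image of $\rho_\chi$, and the second claim follows from the first.
\end{proof}

The lemma lets us prescribe a Hecke operator on one eigenspace. We also need to control it on the others, with bounds independent of $d$.

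\begin{prop}\label{prop:scalar}
Let $\chi\in\Xi$ and $\lambda\in B\cap\Fil^1$. There are $t\in\TT$ and elements $\lambda_{\chi'}\in B\cap\Fil^1$, for $\chi'\in\Xi$, such that $\lambda_\chi=\lambda$ and
\[
tv_{\chi',i}\equiv\lambda_{\chi'}v_{\chi',i}\pmod{\Fil^mP}\qquad\text{for all $\chi'$ and $i$.}
\]
\end{prop}

\begin{proof}
We first claim that $\mathfrak a=\rho_{\chi'}(\ker\rho_\chi)$ lies in the image of $B\cap\Fil^m$. By parts (2) and (3) of Lemma~\ref{lem:proj}, the image of $(\rho_\chi,\rho_{\chi'})$ has length at most $\ell(2m+f)$. Both maps are surjective. So $\mathfrak a$ is an ideal of $B_{2m}$, and its length is at most $\ell(2m+f)-\ell(2m)$. By~\eqref{eq:m} this is less than $\ell(m)$. On the other hand, the graded ring is a domain, so an element of valuation less than $m$ generates an ideal of length at least $\ell(m)$. This proves the claim.

By Lemma~\ref{lem:cyclic}, there is $t\in\TT$ with $tv_\chi\equiv\lambda v_\chi$ modulo $\Fil^{2m}P$. Multiplication by $\lambda$ commutes with $\TT$, and $v_\chi$ is a generator. Hence $tv_{\chi,i}\equiv\lambda v_{\chi,i}$ for all $i$. If $(t_{ii'})$ is the matrix of $t$ over $E$, it follows that $t_{ii'}-\delta_{ii'}t_{11}\in\ker\rho_\chi$. By the claim, the required congruences hold with $\lambda_{\chi'}$ a lift of $\rho_{\chi'}(t_{11})$.

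Finally, $\mm$ acts nilpotently on $P/\Fil^mP$. So every $\lambda_{\chi'}$ has the same image in $\FF$ as $t$, and this image is zero because $\lambda\in\Fil^1$.
\end{proof}

\subsection{A differential system over the Hecke algebra}\label{sec:diff}

Fix $k$. Let $\mathcal L$ be the Banach space of Laurent series $\sum_{n\in\ZZ^f}c_nz^n$ with $|c_n|p^{(\deg n)/2}\to0$, so that $A_{k,1/2}\subset\mathcal L$ isometrically. Put $\Theta_j=z_j\partial/\partial z_j$.

Let $\Omega$ be the union of the closed discs of radius $p^{-g}$ centred at the points of $W$. This is a finite union, and polynomials are dense in its affinoid algebra $\OO(\Omega)$. A function $a\in\OO(\Omega^f)$ defines an operator $a(\Theta):z^n\mapsto a(n)z^n$. We write $|a|$ for its supremum norm.

\begin{defn}
Let $\DD$ be the Banach algebra of sums $\sum_{u\in\ZZ^f}z^ua_u(\Theta)$ with $a_u\in\OO(\Omega^f)$, for the norm
\[
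\max_u|a_u|\,p^{(\deg u)/2+\|u\|_1/8}.
\]
The terms are required to tend to zero, and multiplication is given by $a(\Theta)z^u=z^ua(\Theta+u)$.
\end{defn}

The algebra $\DD$ acts on $\mathcal L$, and the operator norm is at most the norm in $\DD$. We write $O(C)$ for an element of norm at most $C$.

\begin{lem}\label{lem:iota}
The action of $\Lambda$ on $A_{k,1/2}$ is given by a homomorphism $\iota:\Lambda\to\DD$ with the following properties.
\begin{enumerate}
\item If $\lambda\in\Fil^t$, then $\|\iota(\lambda)\|\le p^{-t/2}$.
\item If $\lambda\in B\cap\Fil^1$, then $\iota(\lambda)=p\,b(\Theta)+O(p^{-(p-1)/8})$ for some $b\in W\langle\Theta\rangle$.
\item For each $j$ there is $\lambda_j\in B\cap\Fil^1$ with $\iota(\lambda_j)=p\Theta_j+O(p^{-(p-1)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\DD'$ in the same way as $\DD$, but with the closed unit disc in place of $\Omega$ and with $\|u\|_1/4$ in place of $\|u\|_1/8$. There is a map $\DD'\to\DD$ of norm at most $1$. An element of $\DD'$ is determined by its action on polynomials.

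The elements $\mat1b01$, $\bar n(c)$ and $\diag(a^{-1},a)$ of $J$ act by
\begin{gather*}
\prod_j\sum_{i\ge0}(b^{(j)})^iz_j^{-i}\binom{\Theta_j}i,\qquad\prod_j\sum_{i\ge0}(c^{(j)})^iz_j^i\binom{k_j-\Theta_j}i,\\
\exp\Big(\sum_j(2\Theta_j-k_j)\operatorname{Log}a^{(j)}\Big),
\end{gather*}
where $\operatorname{Log}$ is the $p$-adic logarithm. We have $p\mid c$, and $|i!|\ge p^{-(i-1)/(p-1)}$ for $i\ge1$. So the first two operators are $1+O(p^{-1/4})$ in $\DD'$, and the third is $1+O(p^{-1})$. This defines $\iota$ and proves (1), already for the norm of $\DD'$.

If $\lambda\in B$, then $\iota(\lambda)$ commutes with the action of $\diag(1,\zeta)$ for $\zeta\in\mu_{q-1}$. So only shifts $u$ with $\alpha^u=1$ occur in it. Those with $u\ne0$ have $\|u\|_1\ge p-1$, and they contribute $O(p^{-(p-1)/8})$ in $\DD$. If $\lambda\in\Fil^1$, the term with $u=0$ has Gauss norm less than $1$, so it is divisible by $p$. This proves (2).

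For (3), choose a basis $a_i$ of $1+p\OO$ over $\ZZ_p$. The matrix $(p^{-1}\operatorname{Log}a_i^{(j)})$ is invertible over $W$, as $\OO$ is unramified. The logarithm series of $\diag(a_i^{-1},a_i)$, truncated before its $p$th term, lies in $B\cap\Fil^1$. It acts as $\sum_j(2\Theta_j-k_j)\operatorname{Log}a_i^{(j)}+O(p^{-(p-1)})$. A $W$-linear combination of these elements and of $p$ gives $\lambda_j$.
\end{proof}

Put $N=\DD\otimes_\Lambda P$. This is a free left $\DD$-module, and we give it the maximum norm attached to a basis of $P$. By Lemma~\ref{lem:iota}(1), the norm does not depend on the basis. Let $\widehat\TT$ be the closure of the image of $\TT[1/p]$ in $\End_\DD(N)$, with the operator norm. It is a commutative Banach algebra, and $\TT$ maps into its unit ball.

A form $\varphi\in M_{k,1/2}$ extends to a $\DD$-linear map $N\to\mathcal L$. By continuity, $\widehat\TT$ acts on $M_{k,1/2}$, commutes with $U$, and satisfies $\|t\varphi\|_{1/2}\le\|t\|\,\|\varphi\|_{1/2}$.

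\begin{lem}\label{lem:euler}
For each $\chi\in\Xi$ and each $j$ there is $\tau_{\chi,j}\in\widehat\TT$ such that
\begin{enumerate}
\item $\|\tau_{\chi,j}v_\chi-\Theta_jv_\chi\|\le p^{-g-1}$;
\item $\|a(\tau_{\chi,j})\|\le|a|$ for every polynomial $a$, viewed in $\OO(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:scalar} to $\lambda_j$, and put $\tau_{\chi,j}=t/p$. By Lemma~\ref{lem:iota}, \eqref{eq:m} and the bound on $p$,
\[
\tau_{\chi,j}v_{\chi',i}=b_{\chi'}(\Theta)v_{\chi',i}+O(p^{-g-1}),
\]
where $b_{\chi'}\in W\langle\Theta\rangle$ and $b_\chi=\Theta_j$. This gives (1).

On each polydisc of $\Omega^f$, the function $b_{\chi'}$ is within $p^{-g}$ of a constant in $W$. So we can write
\[
\tau_{\chi,j}=\sum_\beta\beta e_\beta+\epsilon,
\]
where $\beta$ runs over a finite subset of $W$, the $e_\beta\in\End_\DD(N)$ are orthogonal idempotents of norm at most $1$ with sum $1$, and $\|\epsilon\|\le p^{-g}$. For a polynomial $a$ we have the finite expansion
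\[
a(\tau_{\chi,j})=\sum_{i\ge0}\ \sum_{\beta_0,\dots,\beta_i}a[\beta_0,\dots,\beta_i]\,e_{\beta_0}\epsilon e_{\beta_1}\cdots\epsilon e_{\beta_i},
\]
whose coefficients are the divided differences of $a$. (It suffices to check this for monomials.) Taking one divided difference multiplies the norm on $\Omega$ by at most $p^g$. So each term has norm at most $|a|$.
\end{proof}

Hence $a(\tau_\chi)=a(\tau_{\chi,0},\dots,\tau_{\chi,f-1})\in\widehat\TT$ is defined for all $a\in\OO(\Omega^f)$, and has norm at most $|a|$.

Let $R$ be the commutative Banach algebra of sums $\sum_{u\in\ZZ^f}z^ut_u$ with $t_u\in\widehat\TT$, for the norm $\max\|t_u\|p^{(\deg u)/2+\|u\|_1/8}$. It acts on $N$, with $z^u$ acting through $\DD$. The next proposition provides the differential system: it expresses any function of $\Theta$, applied to the $v_\chi$, through Hecke operators and multiplication by Laurent series.

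\begin{prop}\label{prop:system}
Every $v\in N$ can be written as $\sum_{\chi\in\Xi}r_\chi v_\chi$ with $r_\chi\in R$ and $\|r_\chi\|\le\|v\|$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cyclic} and Nakayama's lemma, $P$ has a basis consisting of vectors $tv_\chi$ with $t\in\TT$. So $v$ is a convergent sum of terms $z^ua(\Theta)tv_\chi$ with $\|z^ua(\Theta)\|\le\|v\|$.

Left multiplication by $\Theta_j$ commutes with $\widehat\TT$. Taking divided differences in one variable at a time gives
\[
a(\Theta)-a(\tau_\chi)=\sum_ja_j(\Theta,\tau_\chi)(\Theta_j-\tau_{\chi,j}),\qquad|a_j|\le p^g|a|.
\]
By Lemma~\ref{lem:euler}, it follows that $\|a(\Theta)v_\chi-a(\tau_\chi)v_\chi\|\le p^{-1}|a|$. Replacing each term by $z^ua(\tau_\chi)tv_\chi$ therefore gives an expression of the required form, up to an error of norm at most $p^{-1}\|v\|$. We repeat the process on the error and sum the resulting series.
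\end{proof}

\subsection{A partition of unity}\label{sec:partition}

For $G\in\mathcal L$ and an interval $I$, write $\|G\|_I$ for the norm of the part of $G$ formed by the monomials $z^n$ with $\deg n\in I$. From now on we use a basis $\mathcal B$ of $P$ consisting of vectors $tv_\chi$ with $t\in\TT$.

\begin{prop}\label{prop:partition}
Let $\rho>0$, and let $I_0,\dots,I_s$ be intervals whose closed $2\rho$-neighbourhoods are pairwise disjoint and contained in $[0,\kappa p^g]$. Then there are $t_0,\dots,t_s\in\widehat\TT$ such that
\[
\sum_bt_b=1,\qquad\|t_b\|\le p^{s\kappa},\qquad\|(t_b\varphi)(v)\|_{I_b}\le p^{(s+f)\kappa-\rho/8}\|\varphi\|_{1/2}
\]
for all $b$, all $v\in\mathcal B$ and all $\varphi\in M_{k,1/2}$.
\end{prop}

\begin{proof}
We begin with two observations.

First, any integer-valued function on the integers in an interval of length at most $\kappa p^g$ extends to an element of $\OO(\Omega)$ of norm at most $p^\kappa$. Indeed, on the disc around an integer $n_0$ we may use Newton interpolation in the variable $(\Theta-n_0)/p^g$. This gives an integral combination of binomial polynomials of degree at most $\kappa$. On the remaining discs we use zero.

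Second, let $\mathcal V$ be the space of bounded maps $M_{k,1/2}\to\mathcal L$. It is an $R$-module, by $(z^utV')(\varphi)=z^uV'(t\varphi)$. For $Z\subset\ZZ^f$, let $\|V'\|_Z$ be the norm of $V'$ followed by truncation to the exponents in $Z$. Let $Z^\rho$ be the set of exponents within $\|\cdot\|_1$-distance $\rho$ of $Z$. The definition of the norm on $R$ gives
\begin{equation}\label{eq:local}
\|rV'\|_Z\le\|r\|\max\big(\|V'\|_{Z^\rho},\ p^{-\rho/8}\|V'\|\big)\qquad(r\in R).
\end{equation}

Let $V\in\mathcal V^\Xi$ be the column vector with entries $V_\chi(\varphi)=\varphi(v_\chi)$. It has norm at most $1$. By Proposition~\ref{prop:system}, for each $a\in\OO(\Omega^f)$ there is an $s\times s$ matrix $S$ over $R$ with
\begin{equation}\label{eq:matrix}
a(\Theta)V=SV,\qquad\|S\|\le|a|.
\end{equation}

Put $Z_b=\{n:\deg n\in I_b\}$. By the first observation, applied to the variable $\sum_j\Theta_j$, there are $a_0,\dots,a_s\in\OO(\Omega^f)$ with sum $1$ and norm at most $p^\kappa$ such that $a_{b'}$ vanishes on $Z_b^{2\rho}$ whenever $b'\ne b$. Choose corresponding matrices $S_0,\dots,S_s$ in~\eqref{eq:matrix}. We may take $S_0=1-\sum_{b\ge1}S_b$. Expanding the determinant by rows gives
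\[
1=\det\Big(\sum_bS_b\Big)=\sum_{\beta:\Xi\to\{0,\dots,s\}}\det S_\beta,
\]
where row $\chi$ of $S_\beta$ is row $\chi$ of $S_{\beta(\chi)}$. Since $\#\Xi=s$, every $\beta$ misses some value $b=b(\beta)$.

Fix $\beta$, and write $\Delta=\det S_\beta=\sum_uz^u\Delta_u$, so that $\|\Delta\|\le p^{s\kappa}$. The vector $S_\beta V$ has entries $a_{\beta(\chi)}(\Theta)V_\chi$. It has norm at most $p^\kappa$ and vanishes on $Z_b^{2\rho}$. Multiplying it by the adjugate of $S_\beta$ and using~\eqref{eq:local}, we find
\begin{equation}\label{eq:delta}
\|\Delta V\|_{Z_b^\rho}\le p^{s\kappa-\rho/8}.
\end{equation}

We now pass from $\Delta$ to its constant term $\Delta_0\in\widehat\TT$. Fix $n\in Z_b$. Taking a product of $f$ interpolating functions, choose $a$ with $|a|\le p^{f\kappa}$ that equals $1$ at $n$ and $0$ at the other points of $\{n\}^\rho$. Write $a(\Theta)V=SV$ as in~\eqref{eq:matrix}. Since $R$ is commutative,
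\[
\Delta\cdot a(\Theta)V=S\cdot\Delta V.
\]
Compare the terms in $z^n$ on the two sides. On the right, the term is $O(p^{(s+f)\kappa-\rho/8})$, by~\eqref{eq:local} and~\eqref{eq:delta}. On the left, shifts with $0<\|u\|_1\le\rho$ contribute nothing, and longer shifts contribute $O(p^{(s+f)\kappa-\rho/8})$. What remains is the term in $z^n$ of $\Delta_0V$. Hence
\[
\|\Delta_0V\|_{Z_b}\le p^{(s+f)\kappa-\rho/8}.
\]

Let $t_b$ be the sum of the constant terms of $\det S_\beta$ over all $\beta$ with $b(\beta)=b$. These elements have sum $1$ and norm at most $p^{s\kappa}$, and they satisfy the last inequality of the proposition for $v=v_\chi$. For $v=tv_\chi$, apply that inequality to $t\varphi$.
\end{proof}

\section{Completeness}\label{sec:complete}

We can now prove Theorem~\ref{thm:general}.

\subsection{Spectral expansions determine forms}\label{sec:separate}

The first part of the theorem follows from the next statement.

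\begin{prop}\label{prop:qn}
For $0<x<1$, every quasi-nilpotent element of $M_{k,x}$ is zero.
\end{prop}

Suppose that $\varphi$ is a counterexample. By Proposition~\ref{prop:inj}, $U\varphi\ne0$. By~\eqref{eq:improve}, $U\varphi$ is quasi-nilpotent in $M_{k,1/2}$. So we may assume that $x=1/2$ and $\|\varphi\|_{1/2}\le1$. For $t\in\widehat\TT$ and $h>0$, put
\[
\nu_h(t)=\log\max_{i\ge0}p^{hi}\|U^it\varphi\|_{1/2},\qquad\nu(h)=\nu_h(1).
\]
The function $\nu_h(t)$ is nondecreasing in $h$ and ultrametric in $t$. It also satisfies $\nu_h(tt')\le\log\|t\|+\nu_h(t')$.

\begin{lem}\label{lem:growth}
We have $\nu(h)/h\to\infty$ as $h\to\infty$. There are arbitrarily large $h$ with $\nu(Qh)\le Q^{f+2}\nu(h)$.
\end{lem}

\begin{proof}
For each $i$ we have $\nu(h)\ge hi+\log\|U^i\varphi\|_{1/2}$, and $U^i\varphi\ne0$ by Proposition~\ref{prop:inj}. This proves the first claim.

For the second, it suffices to show that $\nu(h)=O(h^{f+1})$. After extending scalars, the monomials give an orthonormal basis of $M_{k,1/2}$. By~\eqref{eq:improve} with $x=3/4$, a row of the matrix of $U$ indexed by $z^n$ has norm at most $p^{-(\deg n)/4}$. Serre~\cite[\S6]{Ser} shows that
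\[
\det(1-TU)\sum_{i\ge0}T^iU^i
\]
is an entire series whose $i$th coefficient has norm at most the product of the $i$ largest row norms. So the logarithm of its Gauss norm at $|T|=p^h$ is at most
\[
\#\mathcal B\cdot\sum_{n\ge0}\max\big(0,h-\tfrac14\deg n\big)=O(h^{f+1}).
\]
Apply this series to $\varphi$. The Gauss norm of the product of a scalar series and a vector series is the product of their Gauss norms, and that of $\det(1-TU)$ is at least $1$. The bound on $\nu(h)$ follows.
\end{proof}

\begin{lem}\label{lem:window}
Let $h$ be sufficiently large in terms of $p$, $f$ and $k$. Suppose that $t\varphi\ne0$ and that the maximum defining $\nu_h(t)$ is attained at some $i\ge1$. Then $\varphi'=U^it\varphi$ satisfies
\[
\|\varphi'\|_{1/2}=\max_{v\in\mathcal B}\|\varphi'(v)\|_{[\theta h,4h]}.
\]
\end{lem}

\begin{proof}
Choose $v\in\mathcal B$ and a monomial $z^n$ of $\varphi'(v)$ at which $\|\varphi'\|_{1/2}$ is attained. By~\eqref{eq:improve} and the maximality of $i$,
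\[
p^{(\deg n)/4}\|\varphi'\|_{1/2}\le\|\varphi'\|_{3/4}\le\|U^{i-1}t\varphi\|_{1/2}\le p^h\|\varphi'\|_{1/2}.
\]
Thus $\deg n\le4h$. Maximality also gives $\|U\varphi'\|_{1/2}\le p^{-h}\|\varphi'\|_{1/2}$, so Proposition~\ref{prop:inj} yields
\[
p^{-(\deg n)/2}\|\varphi'\|_{1/2}\le\|\varphi'\|_0\le p^{f+\|k\|_1-\theta h}\|\varphi'\|_{1/2}.
\]
Thus $\deg n\ge2\theta h-2f-2\|k\|_1$, which is at least $\theta h$ for large $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qn}]
Take a large $h$ as in Lemma~\ref{lem:growth}, with $\nu(h)>0$. For $0\le b\le s$ put
\[
h_b=(11/\theta)^bh,\qquad I_b=[\theta h_b,4h_b],\qquad\rho=\theta h/4,\qquad\kappa=5Qh/p^g.
\]
The $2\rho$-neighbourhood of $I_b$ lies in $[\theta h_b/2,5h_b]$. These intervals are disjoint and contained in $[0,5Qh]$. Let $t_0,\dots,t_s$ be given by Proposition~\ref{prop:partition}, and set
\[
\eta=s\kappa,\qquad\gamma=\rho/8-(s+f)\kappa.
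\]
Our choice~\eqref{eq:g} of $g$ ensures that
\begin{equation}\label{eq:ratio}
\gamma-s\eta\ge\frac{\theta h}{64},\qquad(s+1)\eta\cdot\frac{64\,Q^{f+2}}{\theta h}\le\frac12.
\end{equation}

For every $t\in\widehat\TT$ we have
\[
\nu_{h_b}(t_bt)\le\max\big(\nu_{h_b}(t)-\gamma,\ \log\|t_bt\|\big).
\]
Indeed, if the maximum on the left is attained at $i=0$, we get the second bound. If it is attained at $i\ge1$, then Lemma~\ref{lem:window} and Proposition~\ref{prop:partition} give $\|t_bU^it\varphi\|_{1/2}\le p^{-\gamma}\|U^it\varphi\|_{1/2}$, and we get the first. By induction, for every integer $e\ge1$,
\[
\nu_{h_b}(t_b^e)\le\max\big(\nu(Qh)-e\gamma,\ e\eta\big).
\]

Each monomial in the expansion of $1=(\sum_bt_b)^{(s+1)e}$ is divisible by some $t_b^e$. So $1=\sum_bu_bt_b^e$ with $\|u_b\|\le p^{se\eta}$. Since $\nu_h\le\nu_{h_b}$, we obtain
\[
\nu(h)\le\max\big(\nu(Qh)-e(\gamma-s\eta),\ (s+1)e\eta\big).
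\]
Take $e=\lceil64\nu(Qh)/(\theta h)\rceil$. By~\eqref{eq:ratio}, the first entry of the maximum is at most $0$. Using $\nu(Qh)\le Q^{f+2}\nu(h)$ and~\eqref{eq:ratio} again, we find
\[
\nu(h)\le(s+1)e\eta\le\tfrac12\nu(h)+(s+1)\eta.
\]
But $\eta$ is a fixed multiple of $h$. So $\nu(h)/h$ is bounded along a sequence tending to infinity, which contradicts Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Density of finite slope forms}\label{sec:density}

A continuous functional $\Phi$ on $M_{k,x}$ that kills every finite slope form satisfies $\|\Phi\circ U^i\|^{1/i}\to0$. We call a functional with this property quasi-nilpotent as well. By the Hahn--Banach theorem over $L$, it remains to prove that such a functional vanishes.

We prove slightly more. For a set $S$ of indices $j$ with $k_j\ge0$, let $A^S_{k,x}\subset A_{k,x}$ be the subspace of series of degree at most $k_j$ in $z_j$ for each $j\in S$. It is stable under~\eqref{eq:action}. Put $M^S_{k,x}=\Hom_\Lambda(P,A^S_{k,x})$.

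\begin{prop}
For $0<x<1$, every quasi-nilpotent functional $\Phi$ on $M^S_{k,x}$ is zero.
\end{prop}

\begin{proof}
We use induction on the number of indices $j\notin S$ with $k_j\ge0$, for all $k$ and $x$ at once.

Suppose first that there are none. For a functional $\mu$ on $A^S_{k,x}$, define
\[
\mu^\sharp(z')=\mu\Big(\prod_j(1+pz_jz'_j)^{k_j}\Big)=\sum_n\prod_j\binom{k_j}{n_j}\,p^{\deg n}\mu(z^n)\,z'^n .
\]
For $0<x'<1-x$, this is a bounded map from the dual of $A^S_{k,x}$ to $A_{k,x'}$. It is injective, because the binomial coefficients are nonzero for every monomial of $A^S_{k,x}$. Substitution in~\eqref{eq:action} shows that $(\mu\circ\gamma)^\sharp=\gamma^*\mu^\sharp$, where
\[
\gamma^*=\mat a{c/p}{pb}d=\det(\gamma)\,w\gamma^{-1}w^{-1}\quad\text{for }\gamma=\mat abcd,\qquad w=\mat01{-p}0 .
\]
The anti-involution $*$ preserves $J$ and fixes $\tau$.

Extend $\Phi$ by zero to the other Hecke components. We can then write
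\[
\Phi(\varphi)=\sum_y|\Gamma_y|^{-1}\lambda(y)\big(\varphi(y)\big).
\]
Here $y$ runs over the finitely many orbits in $\mathcal Y$ of $J$ and the centre, and $\Gamma_y\subset D^\times/F^\times$ is the finite stabilizer. The function $\lambda$ on $\mathcal Y$ takes values in the dual of $A^S_{k,x}$, has central character $\psi^{-1}$, and satisfies $\lambda(y\gamma)=\lambda(y)\circ\gamma$ for $\gamma\in J$. The functional $\Phi\circ U$ corresponds to
\[
y\mapsto\sum_{\delta\in J\backslash J\tau J}\lambda(y\delta^{-1})\circ\delta .
\]
Now put
\[
\varphi_\Phi(y)=\psi(\Nrd y)\,\lambda(yw)^\sharp .
\]
This function has central character $\psi$, and the formula for $\gamma^*$ gives $\varphi_\Phi(y\gamma)=\gamma^{-1}\varphi_\Phi(y)$ for $\gamma\in J$. For $\delta\in J\tau J$ we have $w\delta^{-1}=p^{-1}\delta^*w$, and $\delta^*$ runs over $J\tau J/J$ as $\delta$ runs over $J\backslash J\tau J$. It follows that $\varphi_{\Phi\circ U}=U\varphi_\Phi$. In the same way $\varphi_{\Phi\circ T_\qq}=T_\qq\varphi_\Phi$, so $\varphi_\Phi$ lies in the $\mm$-component. Thus $\varphi_\Phi$ is a quasi-nilpotent element of $M_{k,x'}$. It vanishes by Proposition~\ref{prop:qn}, and hence $\Phi=0$.

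Now suppose that $k_j\ge0$ for some $j\notin S$. By induction, $\Phi$ vanishes on $M_{k,x}^{S\cup\{j\}}$. Let $k'$ be obtained from $k$ by replacing $k_j$ with $-2-k_j$, and put $\partial=(\partial/\partial z_j)^{k_j+1}$. By Bol's identity, $\partial$ induces a map
\[
\partial:M^S_{k,x}\to M^S_{k',x}
\]
with kernel $M^{S\cup\{j\}}_{k,x}$, and $\partial U=p^{k_j+1}U\partial$.

Fix $x<x''<1$. Since $P$ is free over $\Lambda$, termwise integration in a basis gives a bounded map $M^S_{k',x''}\to M^S_{k,x}$ whose composite with $\partial$ is the inclusion. So $\Phi$ induces a continuous functional $\Phi'$ on $M^S_{k',x''}$, with $\Phi'(\partial\varphi)=\Phi(\varphi)$ whenever $\partial\varphi$ lies in that space. For such $\varphi$,
\[
\Phi'(U^i\partial\varphi)=p^{-i(k_j+1)}\Phi(U^i\varphi).
\]
Hence $\Phi'$ is quasi-nilpotent, and it is zero by induction. Therefore $\Phi$ vanishes on the dense subspace $M^S_{k,x''}$, and $\Phi=0$.
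\end{proof}

The case $S=\emptyset$ gives the second part of Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows.

\end{document}
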